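# Order of the phase transitions of the fully frustrated 2-D XY model

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact constraints on the spin and chiral transitions of the fully frustrated XY model (FFXYM) on the square lattice. For the FFXYM itself we prove that the spin and chiral correlation lengths obey $\xi_{U(1)}\le 2\xi_\chi$ at every temperature, unless the diagonal lattice translation is spontaneously broken. Under this proviso $T_{U(1)}\le T_{Z_2}$. The inequality is strict if $\xi_{U(1)}$ has an essential singularity and $\xi_\chi$ diverges as a power, whatever the exponents.

For the coupled XY-Ising model, the standard effective theory of the FFXYM, we need no proviso and no scaling form. We prove that its spin correlations decay exponentially whenever the $Z_2$ symmetry is unbroken, even at a chiral critical point. This decay survives any sufficiently weak rotation-invariant bond perturbation. Hence either $T_{U(1)}<T_{Z_2}$ or the $Z_2$ order appears discontinuously. The XY-Ising model has no single continuous transition, in a novel universality class or any other.

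## 1. Introduction

The FFXYM describes a Josephson junction array with half a flux quantum per plaquette. Its ground states break a continuous $U(1)$ symmetry and a chiral $Z_2$ symmetry [1]. Since the simulations of Teitel and Jayaprakash [2], the main question has been whether the two kinds of order are lost together or one after the other.

A Hubbard-Stratonovich transformation [3] and a strong-coupling limit lead from the FFXYM to a coupled XY-Ising model. Granato *et al.* [4] reported that this model has a line of single continuous transitions with new exponents. Ramirez-Santiago and José [5] simulated the correlation functions of the FFXYM directly and fitted them to

$$\xi_{U(1)}\sim\exp\big[B(T-T_{U(1)})^{-\nu}\big],\qquad \xi_\chi\sim(T-T_{Z_2})^{-\nu_\chi}. \tag{1}$$

They obtained $\nu\approx0.31$, $\nu_\chi\approx0.875$, $T_{U(1)}=0.446$ and $T_{Z_2}=0.4206$. They allowed that the two temperatures might coincide, and proposed a novel universality class.

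Later numerical work favors an Ising transition slightly above a Berezinskii-Kosterlitz-Thouless (BKT) transition [6–8]. Hasenbusch, Pelissetto and Vicari [7] found a relative separation of $0.0159(2)$. Korshunov [10], following a conjecture of Dotsenko and Uimin [9], gave a physical explanation. He argued that chiral domain walls decouple the phases, so that the stiffness falls below the BKT threshold before a continuous chiral transition is reached. His argument uses the percolation properties of the Ising model and the renormalization group criterion for vortex unbinding. A related argument in Ref. [7] assumes that the critical clusters are fractal. Neither is a proof.

Rigorous results are few. Nussinov [11] used reflection positivity to show chiral order at low temperature. For a class of XY-Ising models with a nonnegative Ising coupling, Yuan [12] bounded a phase correlation by the Ising correlation. This gives $T_{U(1)}\le T_{Z_2}$ in that class, but it allows a single continuous transition and does not cover the FFXYM. The recent preprints deriving the BKT exponents [13] treat the unfrustrated model.

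We prove two results.

* **XY-Ising model (Theorem 1).** For all couplings, the $Z_2$ symmetry is already broken *at* $T_{U(1)}$. This establishes the alternative anticipated in Refs. [7,9,10], and it makes Yuan's ordering strict whenever the chiral transition is continuous.
* **FFXYM (Theorem 2).** If the diagonal translation is unbroken, then $\xi_{U(1)}\le2\xi_\chi$. Here $\xi_\chi$ is the longest decay length of a family of chiral order parameters. The forms (1) are then possible only if $T_{U(1)}<T_{Z_2}$, which excludes both orderings left open in Ref. [5].

Section 2 defines the models and observables. Section 3 lists the known results we use and tests the strategy on two simple cases. Section 4 contains the proofs, and Section 5 states what remains open.

## 2. The fully frustrated XY model

### 2.1 Definition of the model

Let $\psi(x,y)=e^{i\theta(x,y)}$ for $(x,y)\in\mathbb Z^2$. We choose the gauge

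$$H=-J\sum_{x,y}\Big[\cos\big(\theta(x+1,y)-\theta(x,y)\big)+(-1)^x\cos\big(\theta(x,y+1)-\theta(x,y)\big)\Big]. \tag{2}$$

At each $T>0$, the state $\langle\cdot\rangle$ is any limit of the Gibbs measures on tori of even side. It is invariant under global rotations and under the substitutions

$$U:\psi(x,y)\mapsto\psi(x,y+1),\qquad V:\psi(x,y)\mapsto(-1)^y\psi(x+1,y),\qquad \Theta:\psi(x,y)\mapsto\psi(-x,y). \tag{3}$$

We have $\Theta V\Theta=V^{-1}$ and $\Theta U=U\Theta$. The products $UV$ and $VU$ differ by a global rotation through $\pi$. They therefore agree on *neutral*, that is rotation-invariant, observables.

In a ground state every gauge-invariant bond angle is $\pm\pi/4$, and the circulations form a checkerboard. Each of $U$ and $V$ reverses the chirality. The diagonal translation $UV$ preserves it.

### 2.2 The XY-Ising model and its thermodynamic properties

Each site $s\in\mathbb Z^2$ now carries an angle $\theta_s$ and a sign $\sigma_s$, which represents the staggered chirality. The Boltzmann weight is

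$$\exp\sum_{e=\langle ss'\rangle}\big[K_e\cos(\theta_s-\theta_{s'})+C\sigma_s\sigma_{s'}\big],\qquad K_e=A(1+\sigma_s\sigma_{s'}), \tag{4}$$

with $A\ge0$ and $C$ real. A *cluster* is a maximal nearest-neighbor connected set of sites of equal sign. Thus $K_e=2A$ inside a cluster and $K_e=0$ across a domain wall. We write $|s|$ for the maximum norm and $\Lambda_L=\{|s|\le L\}$.

We say that $Z_2$ is *broken* if, in some translation-invariant Gibbs state, the law of $\sigma$ changes under $\sigma\to-\sigma$. The *chiral magnetization* $M$ is the largest value of $\langle\sigma_0\rangle$ over translation-invariant Gibbs states.

An ergodic Gibbs state is *one-sided* if exactly one of the two signs has an infinite cluster. Such a state breaks $Z_2$.

### 2.3 Correlation functions

We return to the FFXYM. Up to a path-dependent sign, its gauge-invariant spin correlation function is $g(r,y)=\langle\bar\psi(0,0)\psi(r,y)\rangle$. The spin correlation length is defined by

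$$e^{-1/\xi_{U(1)}}=\limsup_{r\to\infty}|g(r,0)|^{1/r}.$$

For odd $d\ge1$ let

$$X_d=\sin\big(\theta(1,d)-\theta(0,0)\big). \tag{5}$$

This is the sine of the gauge-invariant phase difference along a path going $d$ steps up and one step right. In a ground state the vertical steps cancel in pairs except for one, and the horizontal step adds an equal amount. The total is $\pm\pi/2$, so $X_d=\pm1$ according to the chirality. Each $X_d$ is thus a local chiral order parameter, and $X_1$ lives on one plaquette.

To select the staggered component we use, for $0<\delta\le\pi$, the weights

$$w_\delta(y)=\Big[\frac{\sin(\delta y/2)}{\delta y/2}\Big]^2,\qquad \sum_y w_\delta(y)e^{iky}=\frac{2\pi}{\delta}\Big(1-\frac{|k|}{\delta}\Big)_+\quad(|k|\le\pi), \tag{6}$$

with $w_\delta(0)=1$. The chiral correlation function is

$$g_{d,\delta}(r)=\sum_y w_\delta(y)(-1)^{r+y}\big\langle\Theta X_d\cdot V^rU^yX_d\big\rangle. \tag{7}$$

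It is the staggered column-to-column correlation with momentum resolution $\delta$. The filter removes the long-wavelength spin-wave background. We set

$$e^{-1/\xi_{d,\delta}}=\limsup_{r\to\infty}|g_{d,\delta}(r)|^{1/r},\qquad \xi_\delta=\sup_d\xi_{d,\delta},\qquad \xi_\chi=\inf_\delta\xi_\delta .$$

No disconnected part is subtracted, so chiral long-range order counts as $\xi_\chi=\infty$.

We say that *the diagonal translation is unbroken* if, for every $F=\bar\psi(0,0)\psi(r,y)$,

$$\frac1N\sum_{n=0}^{N-1}U^{2n}(UVF-F)\to0\quad\text{in mean square as }N\to\infty. \tag{D}$$

Condition (D) holds in any mixture of clustering states that are invariant under $UV$ and $U^2$. It allows both disorder and checkerboard order, with or without spin quasi-long-range order. It excludes a further order, such as an alternation of bond energies from column to column. None of the scenarios in Section 1 involves such an order.

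## 3. Strategy and test

### 3.1 Known results used

For the XY-Ising model we show that the clusters have zero large-scale conductivity when $Z_2$ is unbroken, and we turn this into a finite-size criterion for exponential decay. For the FFXYM we show that two distant spin excitations form a chiral excitation.

The first three inequalities below concern plane rotors on a finite graph with couplings $K_e\ge0$. We write $G(a,b)=\langle\cos(\theta_a-\theta_b)\rangle$.

* **Ginibre [14].** $G(a,b)$ is nonnegative and nondecreasing in each $K_e$.
* **Messager, Miracle-Solé and Pfister [15].** If arbitrary phase shifts are inserted in the cosines, then $|\langle e^{i(\theta_a-\theta_b)}\rangle|$ is at most the unshifted $G(a,b)$.
* **Lieb and Rivasseau [16].** If a vertex set $S$ separates $a$ from $b$, then $G(a,b)\le\sum_{c\in S}G'(a,c)\,G(c,b)$. In $G'$, all bonds with an endpoint strictly on $b$'s side of $S$ are deleted.
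* **McBryan and Spencer [17].** Fix the angles outside a finite region, and let the real function $u$ vanish outside it. For integers $n_s$ and couplings of either sign,
$$\big|\langle e^{i\sum_s n_s\theta_s}\rangle\big|\le\exp\Big[-\sum_sn_su_s+\sum_e|K_e|(\cosh\nabla_eu-1)\Big]. \tag{8}$$
If $\sum_s n_s\neq0$, a logarithmic $u$ shows that the left side tends to zero as the boundary recedes, uniformly in the boundary angles.
* **Burton and Keane [18].** Suppose a translation-invariant law for $\sigma$ has single-site conditional probabilities bounded away from zero. Then each sign has at most one infinite cluster, almost surely. This applies to the translation-invariant Gibbs states of (4).

We also use standard facts about translation-invariant Gibbs states [19]. They are mixtures of ergodic Gibbs states, and they are exactly the tangents to the pressure. In particular $M=p'(0^+)$, where $p(h)$ is the pressure with a term $h\sum_s\sigma_s$ added to the exponent.

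### 3.2 Two test cases

A correct argument must fail in the following two cases.

The unfrustrated XY model has a BKT phase and no chiral transition. There $V$ carries no sign, so the factor $(-1)^{r+y}$ in Eq. (19) below is absent. The square of the spin correlation then appears without staggering, and our bound on the staggered correlation is lost.

Next, restrict the angles in (4) to $\{0,\pi\}$ and put $C=0$. Then $\cos\theta_s$ and $\sigma_s\cos\theta_s$ are independent, identical Ising models, and there *is* a single continuous transition. So decoupling across walls does not by itself separate the transitions. Our proof uses the continuous symmetry through (8).

## 4. Critical properties

### 4.1 Thermodynamic properties

This subsection concerns the XY-Ising model (4).

#### (a) U(1) freedoms

For a function $F$ of $\sigma$, let $F(s)$ be its translate to the site $s$. Put $D_iF=F(e_i)-F(0)$ and $a_i=\mathbf 1\{\sigma_0=\sigma_{e_i}\}$, where $e_1,e_2$ are the unit vectors.

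The first lemma says that the effective conductivity of the clusters vanishes. The variational formula and the use of a planar stream function come from homogenization theory [20]. We allow both signs to percolate at once, because no positive-correlation inequality is assumed.

**Lemma 1.** *Suppose there is no one-sided state, and let $\mathbb E$ be expectation in a translation-invariant Gibbs state. For $l=1,2$,*

$$\kappa_l:=\inf_\phi\sum_{i=1}^2\mathbb E\big[a_i(\delta_{il}+D_i\phi)^2\big]=0, \tag{9}$$

*where $\phi$ ranges over functions of finitely many $\sigma_s$.*

*Proof.* We treat $l=1$; the other case follows by exchanging the axes. Work in the Hilbert space of pairs $(v_1,v_2)$ with squared norm $\sum_i\mathbb E[a_iv_i^2]$. Let $v$ be the component of $(1,0)$ orthogonal to all gradients $(D_1\phi,D_2\phi)$, and put $j_i=a_iv_i$. Then

$$\kappa_1=\mathbb E\,j_1,\qquad \sum_i\mathbb E[\,j_iD_i\phi\,]=0. \tag{10}$$

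By density, the second relation holds for all square-integrable $\phi$. Summation by parts gives $\sum_i[j_i(s)-j_i(s-e_i)]=0$. So $j$ is a conserved current that flows only inside clusters.

Write $j=j^{\rm fin}+j^++j^-$ for its parts on finite clusters, infinite plus clusters and infinite minus clusters. Each part is conserved, because all current-carrying bonds at a site belong to that site's cluster.

*Finite clusters.* If the cluster of $s$ has at most $R$ sites, let $\phi(s)$ be the smallest first coordinate in the cluster minus the first coordinate of $s$. Otherwise let $\phi(s)=0$. Then $D_i\phi=-\delta_{i1}$ inside the small clusters and $D_i\phi=0$ inside the others. Inserting $\phi$ in (10) and letting $R\to\infty$ gives $\mathbb E j_1^{\rm fin}=0$.

*Infinite clusters.* Since $j^+$ is conserved, it has a stream function. Label each plaquette by its lower left corner, and define $h$ up to a constant by

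$$h(s)-h(s-e_2)=j_1^+(s),\qquad h(s)-h(s-e_1)=-j_2^+(s).$$

By the ergodic theorem, $Y=\lim_n[h(ne_2)-h(0)]/n$ exists almost surely and in $L^1$, and $\mathbb EY=\mathbb Ej_1^+$. The limit is invariant under vertical shifts. A horizontal shift changes the quotient by $[j_2^+(ne_2)-j_2^+(0)]/n$, which tends to zero in $L^1$. So $Y$ is invariant under all shifts.

The current $j^+$ vanishes on the four bonds at a minus site. Hence $h$ takes one value on the four plaquettes around that site, and $h$ is constant on each minus cluster.

Suppose the origin lies in an infinite minus cluster. By recurrence, infinitely many sites $ne_2$ with $n>0$ also lie in one, and by Burton-Keane it is the same cluster. Then $h(ne_2)=h(0)$ infinitely often, so $Y=0$. By shift invariance, $Y=0$ almost surely whenever an infinite minus cluster exists.

When there is none, there is almost surely no infinite plus cluster either, because no ergodic component is one-sided. Then $j^+=0$, and again $Y=0$.

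Thus $\mathbb Ej_1^+=0$. In the same way $\mathbb Ej_1^-=0$, so $\kappa_1=0$. ∎

We now bound the cost of a twist across the annulus $\mathcal A_n=\{n<|s|\le2n\}$. For $t>0$ and $n\ge2$ let

$$c_n(\sigma)=\inf_u\sum_eK_e\big[\cosh(t\nabla_eu)-1\big], \tag{11}$$

where $u=1$ for $|s|\le n+1$ and $u=0$ for $|s|\ge2n$. Only bonds with both ends in $\mathcal A_n$ contribute.

**Lemma 2.** *Suppose there is no one-sided state, and fix $t$. As $n\to\infty$, the mean of $c_n$ in the Gibbs measure on $\mathcal A_n$ tends to zero, uniformly in the boundary condition.*

*Proof.* Suppose not. Then along some sequence of sizes and boundary conditions the mean stays above a positive constant.

Recenter each of these measures at a uniformly chosen site of $\mathcal A_n$. By compactness, a subsequence converges weakly. The fraction of sites within any fixed distance of the boundary tends to zero. The limit $\mathbb E$ is therefore a translation-invariant Gibbs state.

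Given $\epsilon>0$, Lemma 1 provides local functions $\phi_1,\phi_2$ such that

$$Q=\sum_{i,l}a_i(\delta_{il}+D_i\phi_l)^2$$

has $\mathbb EQ<\epsilon$. Fix a smooth function $\zeta$ on $\mathbb R^2$ that equals $1$ for $|z|\le5/4$ and $0$ for $|z|\ge7/4$. For $n\ge4$ the function

$$u(s)=\zeta(s/n)+\frac1n\sum_l\partial_l\zeta(s/n)\,\phi_l(s)$$

is admissible in (11). Since the $\phi_l$ are bounded, we have, uniformly in $\sigma$,

$$u(s+e_i)-u(s)=\frac1n\sum_l\partial_l\zeta(s/n)\big[\delta_{il}+D_i\phi_l(s)\big]+O(n^{-2}).$$

The Schwarz inequality and the bound $\cosh z-1\le z^2$ for $|z|\le1$ give, for large $n$,

$$c_n\le\frac{2At^2\Gamma}{n^2}\sum_{s\in\mathcal A_n}Q(s)+O(1/n),\qquad \Gamma=\max\sum_l(\partial_l\zeta)^2 .$$

The function $Q$ is local, and $|\mathcal A_n|/n^2\to12$. The limit superior of the mean of $c_n$ is thus at most $24At^2\Gamma\epsilon$. For small $\epsilon$ this is a contradiction. ∎

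#### (b) $Z_2$ freedoms

We next show that $M$ detects any breaking of $Z_2$ in the region

$$e^{2C}I_0(2A)\ge1, \tag{12}$$

where $I_n$ is the modified Bessel function. This region contains all $C\ge0$. At the value $C=-0.2885$ studied in Ref. [4], it contains all $A\ge0.82$.

**Lemma 3.** *If (12) holds and $Z_2$ is broken, then $M>0$.*

*Proof.* The weight of a bond is $e^{-C}[1+\mathbf 1\{\sigma_s=\sigma_{s'}\}\,\rho(\theta_s-\theta_{s'})]$, with $\rho(\theta)=e^{2C+2A\cos\theta}-1$. The Fourier coefficients of $\rho$ are $e^{2C}I_n(2A)-\delta_{n0}$, and by (12) they are nonnegative.

In a box with free boundary conditions, expand the product over bonds and integrate out the angles. Each set of bonds receives a nonnegative weight. Hence $\sigma$ can be sampled by drawing a random bond set and giving its connected components $\mathcal K$ independent fair signs.

Let $S$ be a finite set with $|S|$ odd, and put $\sigma_S=\prod_{s\in S}\sigma_s$. Let $\Phi$ be the sum of the translates of $\sigma_S$ that fit in the box. Given the bond set, $\Phi$ has mean zero, and reversing one component $\mathcal K$ changes it by at most $2|S||\mathcal K|$. Revealing the signs one at a time therefore gives, conditionally on the bond set,

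$$\big\langle e^{\alpha\Phi}\big\rangle\le\prod_{\mathcal K}\cosh(\alpha|S||\mathcal K|)=\big\langle e^{|\alpha||S|\sum_s\sigma_s}\big\rangle .$$

Average over bond sets and take the thermodynamic limit. The pressure with the perturbation $\alpha\Phi$ is then at most $p(|\alpha||S|)$. It is also at least $p(0)+\alpha\,\mathbb E\sigma_S$ for every translation-invariant Gibbs state. Letting $\alpha\to0$ from both sides gives $|\mathbb E\sigma_S|\le|S|M$.

If $M=0$, all odd correlations vanish and $Z_2$ is unbroken. ∎

### 4.2 Correlation functions

#### (a) U(1) correlations

**Theorem 1.** *Suppose the XY-Ising model (4) has no one-sided state at $(A,C)$. This holds in particular if $Z_2$ is unbroken there. Then there are $b>0$, $q<1$ and an integer $L$ with the following property.*

*Add to the exponent of (4) any measurable bond terms $W_e(\sigma_s,\sigma_{s'},\theta_s-\theta_{s'})$ with $|W_e|\le b$. Every Gibbs state of the resulting model satisfies*

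$$\big|\langle e^{i(\theta_s-\theta_{s'})}\rangle\big|\le q^{\lfloor(|s-s'|-1)/L\rfloor}\qquad\text{for all }s\neq s'. \tag{13}$$

The terms $W_e$ include small changes of $A$ and $C$. They also include weak couplings across domain walls, with any harmonics and with phase shifts that depend on the orientation of the wall.

*Proof.* **Step 1: a finite-size estimate.** For fixed $\sigma$, let $m_L(\sigma)$ be $\langle\cos\theta_0\rangle$ for rotors with couplings $K_e$ and with $\theta=0$ on $|s|=L$. It depends only on the signs in $\Lambda_L$. Let $\epsilon_L$ be the supremum, over boundary conditions, of its mean in the unperturbed Gibbs measure on $\Lambda_L$.

Take $L=2^N$ and $t=20$. The annuli $\mathcal A_{2^k}$ with $k_0\le k<N$ are disjoint. In (8), use $t$ times a sum of trial functions from (11), one for each annulus in which $c_{2^k}<t$. This gives

$$m_L\le\prod_{k=k_0}^{N-1}\min\{1,\exp(c_{2^k}-t)\}.$$

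Given everything outside its annulus, each factor has conditional mean at most $e^{1-t}+\mathrm{Prob}(c_{2^k}>1)$. By Lemma 2 we can fix $k_0$ so that this is at most $2e^{-19}$. Hence $\epsilon_L\le(2e^{-19})^{N-k_0}$.

Since $2^{26}e^{-19}<1$, we can fix $L$ with $(8L)^{25}\epsilon_L<1$. At most $N_L=4(2L+1)^2$ bonds touch $\Lambda_L$. Choose $b>0$ so small that

$$\epsilon'=e^{2bN_L}\epsilon_L+2bN_L\qquad\text{satisfies}\qquad q:=8L\,(\epsilon')^{1/25}<1. \tag{14}$$

**Step 2: reduction to a ferromagnet.** Take a Gibbs state of the perturbed model. Put $s=0$ and $R=|s'|$. After adding constants, we may assume $0\le W_e\le2b$.

Given $(\sigma,\theta)$, mark the bonds independently with probabilities $1-e^{-W_e}\le2b$. This treatment of a small perturbation as dilute bond percolation is in the spirit of Ref. [21]. In the joint law, an unmarked bond has its unperturbed weight. A marked bond has the extra factor $e^{W_e}-1$.

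Condition on $\sigma$, on the marks, on the angles at distance at least $R$ from the origin, and on the angle differences across marked bonds. The extra factors are now constants. What remains is a rotor model with couplings $K_e$ and some phase shifts, on the graph in which the marked bonds are contracted.

Merge all sites at distance at least $R$ into one vertex $z$. The Messager–Miracle-Solé–Pfister inequality gives

$$\big|\langle e^{i(\theta_0-\theta_{s'})}\rangle\big|\le\mathbb E\,G(0,z). \tag{15}$$

Here $G$ refers to the ferromagnet with couplings $K_e$ on unmarked bonds and infinite couplings, taken as a limit, on marked ones. The mean $\mathbb E$ is over $\sigma$ and the marks.

**Step 3: a chain of boxes.** Let $G_D$ be the correlation after the couplings in a bond set $D$ are set to zero. For a site $v$ with $|v|+L<R$, let $B(v)$ be the set of bonds with an endpoint at distance less than $L$ from $v$. Let $\hat m(v)\le1$ be the analogue of $m_L$ in the box $v+\Lambda_L$, with infinite couplings on its marked bonds.

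The sites $v'$ with $|v'-v|=L$ separate $z$ from $v$. Ginibre's inequality gives $G_D(v',v)\le\hat m(v)$, on restoring the deleted couplings and merging the boundary of the box. The Lieb-Rivasseau inequality with $a=z$ and $b=v$ then gives

$$G_D(v,z)\le\hat m(v)\sum_{|v'-v|=L}G_{D\cup B(v)}(v',z).$$

Iterate this $n=\lfloor(R-1)/L\rfloor$ times, starting from $v_0=0$. A site at distance less than $L$ from an earlier center has lost all its couplings, so its term vanishes. Therefore

$$G(0,z)\le\sum_{v_1,\dots,v_n}\ \prod_{i=0}^{n-1}\hat m(v_i). \tag{16}$$

The sum has at most $(8L)^n$ terms, and in each term the centers are at mutual distance at least $L$.

**Step 4: averaging.** In a given term, at most $25$ centers lie within distance $2L$ of any one center, itself included. So we can select at least $n/25$ centers with disjoint boxes. We bound the other factors by $1$.

If no bond of $B(v)$ is marked, $\hat m(v)$ equals the translate $m_L(v)$. Averaging over the independent marks thus bounds the selected product by $\prod_v[m_L(v)+2bN_L]$.

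Given the configuration outside a box, the perturbed measure in the box has density at most $e^{2bN_L}$ relative to the unperturbed one. Each selected factor therefore has conditional mean at most $\epsilon'$. Equations (14)–(16) now give the bound $(8L)^n(\epsilon')^{n/25}=q^n$. ∎

Let $A$ and $C$ be fixed multiples of $1/T$. Define $T_{U(1)}$ as the supremum of the temperatures at which exponential decay of the spin correlation fails in some Gibbs state. Define $T_{Z_2}$ as the supremum of those at which $Z_2$ is broken.

Both are finite, by the high-temperature expansion. For $A>0$ and $C\ge0$ we also have $T_{U(1)}>0$. Indeed, Ginibre's inequalities for $Z_2\times U(1)$ [14] bound the spin correlation below by that of the XY model with coupling $A$, which has a BKT phase [22].

**Corollary 1.** *If $T_{U(1)}>0$, the XY-Ising model has a one-sided state at $T=T_{U(1)}$. Consequently, one of the following holds:*

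1. *$T_{U(1)}<T_{Z_2}$.*
2. *$T_{U(1)}=T_{Z_2}$, and a state of broken $Z_2$ symmetry exists at the transition temperature itself. If (12) holds there, $M$ jumps from zero to a positive value.*

*Proof.* A small change of $T$ is an admissible perturbation in Theorem 1. Without a one-sided state at $T_{U(1)}$, the decay would be exponential on a neighborhood of $T_{U(1)}$. This contradicts the definition of $T_{U(1)}$. So $Z_2$ is broken there, and $T_{U(1)}\le T_{Z_2}$. The jump follows from Lemma 3, since $M=0$ above $T_{Z_2}$. ∎

#### (b) $Z_2$ correlations

We now treat the FFXYM (2), in which domain walls do not decouple the phases exactly. The proof combines reflection positivity [23] with a lattice version of the additivity of the energy-momentum spectrum in field theory [24]. Frustration enters through the sign in $V$.

**Theorem 2.** *At any $T>0$ at which (D) holds, for all $0<\delta\le\pi$ and $r\ge2$,*

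$$|g(r,0)|^2\le\frac{4\pi}{\delta}\,e^{-(r-1)/\xi_\delta}. \tag{17}$$

*In particular, $\xi_{U(1)}\le2\xi_\chi$.*

*Proof.* **Step 1: the transfer operator.** For neutral continuous local observables in the half-plane $x\ge0$, put $(F,F')=\langle\Theta\bar F\cdot F'\rangle$.

On a torus, condition on the two columns fixed by $\Theta$. The two halves are then independent mirror images, so $(F,F)\ge0$. This passes to the limit. Factoring out null vectors and completing gives a Hilbert space.

On this space $U$ is unitary, and it commutes with $V$. The operator $V$ is symmetric because $\Theta V\Theta=V^{-1}$. It is also a contraction, as follows by iterating $\|VF\|^2\le\|F\|\,\|V^2F\|$ and using $\|V^nF\|\le\sup|F|$.

Let $\Omega=\sum_yw_\delta(y)(-U)^y$. By (6), $0\le\Omega\le2\pi/\delta$. Since $\|X_d\|\le1$, the spectral theorem gives

$$g_{d,\delta}(r)=(X_d,(-V)^r\Omega X_d)=\int_{-1}^1\lambda^r\,d\mu(\lambda),$$

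with a positive measure $\mu$ of mass at most $2\pi/\delta$. The largest $|\lambda|$ in its support is $e^{-1/\xi_{d,\delta}}$. Hence

$$\|V^{r-1}\Omega X_d\|^2\le\frac{2\pi}{\delta}\,g_{d,\delta}(2r-2)\le\Big(\frac{2\pi}{\delta}\Big)^2e^{-2(r-1)/\xi_\delta}.$$

**Step 2: an upper bound uniform in $d$.** Let

$$C_d(r,y)=(-1)^{r+y}\langle X_d\cdot V^rU^yX_d\rangle .$$

The observable $X'_d=\Theta V^{-1}X_d$ lives on the columns $x=0,1$ and is bounded by $1$. By translation invariance, $\langle X_d\cdot V^rU^yX_d\rangle=(X'_d,V^{r-1}U^yX_d)$. The Schwarz inequality gives

$$\Big|\sum_yw_\delta(y)C_d(r,y)\Big|=\big|(X'_d,V^{r-1}\Omega X_d)\big|\le\frac{2\pi}{\delta}\,e^{-(r-1)/\xi_\delta}. \tag{18}$$

**Step 3: a lower bound at large $d$.** Write $X_d=\mathrm{Im}\,Z$ with $Z=\bar\psi(0,0)\psi(1,d)$. Since $d$ is odd,

$$Z':=V^rU^yZ=(-1)^r\,\bar\psi(r,y)\,\psi(r+1,y+d).$$

We use the identity $\mathrm{Im}\,Z\;\mathrm{Im}\,Z'=\tfrac12\mathrm{Re}(\bar ZZ')-\tfrac12\mathrm{Re}(ZZ')$.

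The product $ZZ'$ contains the factor $\bar\psi(0,0)\bar\psi(r,y)$, of total charge $-2$. Its other two spins recede as $d\to\infty$. Conditioning on the outside of a large box and applying (8) shows that $\langle ZZ'\rangle\to0$.

For the other term, let $F=\bar\psi(0,0)\psi(r,y)$. By (3), $U^dVF=(-1)^y\bar\psi(1,d)\psi(r+1,y+d)$. Therefore

$$\bar ZZ'=(-1)^{r+y}\,\bar F\cdot U^dVF. \tag{19}$$

The sign produced by the frustration is exactly the staggering sign of the chirality.

Put $d=2n+1$ and average over $0\le n<N$. Let $P$ be the orthogonal projection, in $L^2$ of the state, onto the $U^2$-invariant functions. By (D) and the mean ergodic theorem, the average of $U^{2n}UVF$ converges to $PF$. The constants lie in the range of $P$, so

$$\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}C_{2n+1}(r,y)=\tfrac12\big\langle|PF|^2\big\rangle\ge\tfrac12|g(r,y)|^2. \tag{20}$$

**Step 4: comparison.** Since $|C_d|\le1$ and $w_\delta$ is summable, we may take this average and limit inside the sum in (18). This gives

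$$\tfrac12\sum_yw_\delta(y)|g(r,y)|^2\le\frac{2\pi}{\delta}\,e^{-(r-1)/\xi_\delta}.$$

All terms on the left are nonnegative, and the term $y=0$ gives (17). Thus $\xi_{U(1)}\le2\xi_\delta$ for every $\delta$, and hence $\xi_{U(1)}\le2\xi_\chi$. ∎

For the FFXYM, let $T_{U(1)}$ and $T_{Z_2}$ be the suprema of the temperatures at which $\xi_{U(1)}$ and $\xi_\chi$, respectively, are infinite.

**Corollary 2.** *Assume (D) at all temperatures. Then $T_{U(1)}\le T_{Z_2}$. Suppose also that $\xi_\chi$ grows at most as a power as $T\downarrow T_{Z_2}$, while $\xi_{U(1)}$ grows faster than every power as $T\downarrow T_{U(1)}$. Then $T_{U(1)}<T_{Z_2}$.*

*Proof.* By Theorem 2, $\xi_\chi$ is infinite wherever $\xi_{U(1)}$ is. If the two temperatures were equal, the stated growth laws would violate $\xi_{U(1)}\le2\xi_\chi$ just above them. ∎

This covers the forms (1) for all $B,\nu,\nu_\chi>0$. It therefore applies to the exponents of Ref. [5]. It also excludes coinciding BKT and Ising singularities, for which $\nu=1/2$ and $\nu_\chi=1$.

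## 5. Conclusions and outlook

In the XY-Ising model a single continuous transition is impossible, for every value of the couplings. At a continuous chiral transition the spin correlation length is finite, and it stays finite when weak, even frustrating, couplings across the domain walls are added. The exponents reported in Ref. [4] therefore cannot describe a continuous joint transition of that model. This agrees with their interpretation as crossover values [7].

In the FFXYM the chiral correlation length is at least half the spin correlation length, provided the diagonal translation is unbroken. A BKT-type divergence of the spin length can then coexist with a power-law chiral transition only if it occurs at a strictly lower temperature.

Several points remain open.

* Condition (D) is assumed for the FFXYM and not derived.
* The length $\xi_\chi$ is a supremum over the operators $X_d$. Identifying it with the length measured from one plaquette operator is the usual assumption that operators of the same symmetry couple to the same leading excitation. We have not proved this.
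* Theorem 2 does not exclude a joint transition of the FFXYM at which both lengths diverge as powers. It only requires the spin exponent to be at most $\nu_\chi$.
* We have not excluded a first-order transition in either model, and we have not determined the critical exponents.

An exact version of Korshunov's wall-decoupling argument, combined with the stability in Theorem 1, would be a natural route to an unconditional result for the FFXYM.
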